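\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nr}{N_{\mathrm r}}
\newcommand{\RS}{R_\Sigma}

\begin{document}
\allowdisplaybreaks
\title{The Capacity Region of Streaming Erasure Codes over Multi-Access Relayed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interactive applications often send the streams of several users through one relay, and every packet must arrive before a deadline despite erasures on both hops. For two users and a relay that does not adapt to the erasures it observes, Facenda et al.\ gave inner and outer bounds on the capacity region, which do not meet in general. We determine this region exactly, for any number of users, all erasure parameters and individual deadlines. The converse covers nonlinear and time-varying codes and shows that symbol-wise decode-and-forward is optimal. For two users, the region is the known outer bound cut by one further half-plane. We then remove the restriction on the relay. In the same erasure model, which limits the total number of erasures per link, we determine the capacity region for every common deadline above a threshold linear in the erasure parameters. This improves on the best known adaptive rates in that model, even for one user. The first result also holds under sliding-window erasure constraints. We show that the second depends on the window length.
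\end{abstract}

\begin{IEEEkeywords}
Streaming, Low-Latency, Multi-Access Relay Network, Packet Erasure Channel, Capacity Region, Delay Spectrum, Adaptive Relay
\end{IEEEkeywords}

\section{Introduction}

In a video conference or an online game, a packet that arrives late is as useless as one that never arrives. Often there is no time for a retransmission, so losses have to be repaired by forward error correction. Streaming codes are designed for this purpose: they encode a sequence of messages causally and recover each one within a fixed delay \cite{MS}. On a single link with delay $T$ and $N$ arbitrary erasures, their capacity is \cite{Badr}
\[
C(T,N)=\frac{T+1-N}{T+1}.
\]

When the traffic passes through a relay, the two hops share the delay. Fong et al.\ \cite{Fong} found the capacity for one source and a non-adaptive relay. Their scheme, symbol-wise decode-and-forward, pairs the symbols that are slow on one hop with those that are fast on the other.

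Facenda et al.\ \cite{MAC} introduced the multi-access version, in which two sources share the relay. They proved an outer bound, a closed-form inner bound, and a second inner bound computed by numerical search. They left open how to close the gap, and whether a relay can do better than symbol-wise decode-and-forward.

In this paper we answer both questions for non-adaptive relays and any number of sources. The main difficulty is the converse. A relay may forward functions of symbols that it cannot yet decode, so a general code has no delay spectrum in the usual sense. We construct an entropic substitute and bound it on both hops with a single inequality. We also study adaptive relays, and find their capacity region when the deadline is not too short.

\subsection{Related Works and Applications}

The closest converse is \cite[Lemma 5]{Multilink}. It uses a periodic erasure pattern to bound the delays of the message coordinates of a systematic point-to-point code. Our Lemma~\ref{lem:link} extends that bound to arbitrary encoders and arbitrary decoded quantities, which is what the network problem requires. To identify these quantities we use the common part of G\'acs and K\"orner \cite{GK}. Our non-adaptive codes are assembled from the point-to-point codes of \cite[Lemma 3]{MAC}.

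Adaptive relays were studied in \cite{Adaptive,StateDep,Subset}. The best single-source rate we know of for general parameters is that of \cite[Theorem 1]{Adaptive}, and the case of an almost reliable first link is treated in \cite{StateDep}. Kaleem et al.\ \cite{Subset} simplified the adaptive construction and showed that, with two sources, it can exceed the non-adaptive sumrate bound of \cite{MAC}.

Related models include longer relay chains \cite{Multihop} and burst erasures \cite{Singhvi,Wang}. For bursts, Wang et al.\ \cite{Wang} recently obtained new rate-optimal non-adaptive codes by forwarding linear combinations of symbols. Our converse shows that such combinations cannot increase the rates under arbitrary erasures.

\section{System Model and Main Results}

There are $K$ sources, one relay and one destination. The link from source $i$ to the relay has erasure parameter $N_i\ge1$, and the link from the relay to the destination has parameter $\Nr\ge1$. The messages of source $i$ have deadline $T_i$. We assume $T_i\ge N_i+\Nr$, since otherwise source $i$ has rate zero.

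We write $T_{\max}=\max_iT_i$, $[a]^+=\max(a,0)$ and $X^t=(X_0,\dots,X_t)$. Variables with a negative time index are constants. Entropies are in base $|\F|$.

\begin{definition}
A streaming code over a finite field $\F$ operates as follows in each slot $t\ge0$.
\begin{itemize}
\item Source $i$ obtains a message $s_{t,i}\in\F^{k_i}$ and sends $x_{t,i}\in\F^n$, a function of $s_i^t=(s_{0,i},\dots,s_{t,i})$.
\item The relay receives each $x_{t,i}$ or an erasure mark. It then sends $z_t\in\F^n$, a function of everything it has received so far.
\item The destination receives $z_t$ or an erasure mark. It then outputs an estimate of $s_{t-T_i,i}$ for each $i$.
\end{itemize}
All these functions may depend on $t$. The rates are $R_i=k_i/n$, and we put $k=\sum_ik_i$ and $\RS=\sum_iR_i$.
\end{definition}

In \cite{MAC} the links may have different packet lengths, and rates are normalized by the largest. Zero padding makes the two conventions equivalent.

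\begin{definition}
Fix a window length $W$ with $T_{\max}+1\le W\le\infty$. An erasure pattern on a link with parameter $N$ is admissible if any $W$ consecutive slots contain at most $N$ erasures. For $W=\infty$, this means at most $N$ erasures in total. A code is achievable if all estimates are correct for all messages and all admissible patterns.
\end{definition}

The model defined in \cite{MAC,Adaptive,Subset} is $W=\infty$. The usual sliding-window model is $W=T_{\max}+1$.

\begin{definition}\label{def:na}
A code is non-adaptive if, for every choice of the messages, the sequence $z_0,z_1,\dots$ is the same under all admissible patterns on the source links.
\end{definition}

\begin{remark}
Definition~\ref{def:na} is taken from \cite{Wang}. It makes precise the restriction that \cite{MAC} calls time invariance, namely that the relay's code does not react to first-hop erasures (see Remark 1 and Section III there). Every scheme in \cite{MAC} satisfies it.
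\end{remark}

\begin{definition}
The capacity region $\mathcal C$ is the closure of the set of rate tuples of achievable codes. The non-adaptive capacity region $\mathcal C_{\rm na}$ is defined in the same way from non-adaptive achievable codes.
\end{definition}

\subsection{Main contributions}

Our first result holds for all parameters.

\begin{theorem}\label{thm:na}
For every $W$, the region $\mathcal C_{\rm na}$ is the set of nonnegative $(R_1,\dots,R_K)$ such that
\begin{equation}\label{eq:main}
\sum_{i=1}^K\left[R_i-\frac{[T_i+1-N_i-v]^+}{N_i}\,(1-R_i)\right]^+\le\frac{v-\Nr}{\Nr}\,(1-\RS)
\end{equation}
for every $v$ in
\[
\mathcal V=\{\Nr\}\cup\{T_i+1-N_i:1\le i\le K\}.
\]
Each rational point of this region is attained by a linear, time-invariant, symbol-wise decode-and-forward code over any field with at least $T_{\max}$ elements.
\end{theorem}

The left side of \eqref{eq:main} is the amount of traffic that must cross the second hop with delay less than $v$. The right side is the amount of such traffic that the second hop can carry. For $K=1$ and $T_1=T$ we recover the capacity $\min\{C(T-\Nr,N_1),C(T-N_1,\Nr)\}$ of \cite{Fong}. In the setting of \cite{MAC}, the theorem takes the following form.

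\begin{corollary}\label{cor:two}
Let $K=2$, $T_1=T_2=T$ and $N_1\ge N_2$. Write $N_3=\Nr$ and $D=T+1-N_1-N_3$. Then $\mathcal C_{\rm na}$ consists of the nonnegative pairs that satisfy the outer bound of \cite[Theorem 1]{MAC},
\begin{equation}\label{eq:old}
R_1\le C(T-N_3,N_1),\quad R_2\le C(T-N_3,N_2),\quad R_1+R_2\le C(T-N_2,N_3),
\end{equation}
and one further inequality:
\begin{align}
R_1+R_2&\le1-\frac{N_3\,\bigl(N_2-(N_1-N_2)R_1\bigr)}{N_1N_3+N_2D}&&\text{if }N_2\ge N_3,\label{eq:A}\\
R_1+R_2&\le1-\frac{N_3R_1}{D}&&\text{if }N_2\le N_3.\label{eq:B}
\end{align}
\end{corollary}

Our second result places no restriction on the relay.

\begin{theorem}\label{thm:ad}
Let $T_i=T$ for all $i$, and put $L=T+1-\Nr$ and $N=\max_iN_i$. Suppose that
\begin{equation}\label{eq:cond}
L\ge3N\quad\text{and}\quad(L-N)(L-2N-1)\ge2N\Nr,
\end{equation}
which holds whenever $T\ge3N+2\Nr-1$. If $W=\infty$, then $\mathcal C$ is the set of nonnegative tuples with
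\begin{equation}\label{eq:cut}
R_i\le C(T-\Nr,N_i)\ \text{ for all }i,\qquad\RS\le C(T,\Nr).
\end{equation}
If $2T<W<\infty$, then \eqref{eq:cut} is an outer bound. It becomes an inner bound when $C(T,\Nr)$ is multiplied by $\theta=1-T/(W-T)$.
\end{theorem}

Thus, for $W=\infty$, an adaptive relay can use its outgoing link as efficiently as if the source links had no erasures. Sections~\ref{sec:ub}--\ref{sec:ach} prove Theorem~\ref{thm:na}, Section~\ref{sec:res} compares it with \cite{MAC}, and Section~\ref{sec:ad} treats Theorem~\ref{thm:ad}. Proofs not given in the text are in the Appendix.

\section{Upper bound}\label{sec:ub}

We begin with one link. In the next lemma, $X_t$ is the transmitted packet and $B_t$ is something the receiver is certain to know at time $t$. The lemma limits how much of this knowledge can come from the last $u$ packets.

\begin{lemma}\label{lem:link}
Let $N\ge1$, and let $X_t,B_t$ ($t\ge0$) be finite-valued random variables such that
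\begin{enumerate}
\item[(i)] $H(X_t)\le n$ and $H(B_t)\ge kt-O(1)$;
\item[(ii)] $B_{t-1}$ is a function of $B_t$;
\item[(iii)] for every set $E$ of at most $N$ slots, $B_t$ is a function of $(X_\tau:\tau\le t,\ \tau\notin E)$.
\end{enumerate}
Then, for every integer $u$,
\[
\limsup_{M\to\infty}\frac1M\sum_{t=0}^{M-1}H(B_t\mid B_{t-1},X^{t-u})\le\frac{[u-N]^+}{N}\,(n-k).
\]
\end{lemma}

Now fix a non-adaptive achievable code, and let all messages be independent and uniform. We use only patterns with at most $N_i$, respectively $\Nr$, erasures in total. These are admissible for every $W$.

The next lemma isolates the information about each source on which the relay can rely. It is the only step that uses Definition~\ref{def:na}.

\begin{lemma}\label{lem:common}
There are random variables $V_{t,i}$, each a function of $s_i^t$, such that
\begin{enumerate}
\item[(a)] $V_{t-1,i}$ is a function of $V_{t,i}$;
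\item[(b)] for every set $E$ of at most $N_i$ slots, $V_{t,i}$ is a function of $(x_{\tau,i}:\tau\le t,\ \tau\notin E)$;
\item[(c)] $z^t$ is a function of $(V_{t,1},\dots,V_{t,K})$;
\item[(d)] $s_i^{t-T_i}$ is a function of $V_{t,i}$.
\end{enumerate}
\end{lemma}

Applying Lemma~\ref{lem:link} to $V_{t,i}$ bounds the part of a message that is still unavailable to the relay after $u$ slots. Put
\[
\lambda_i=\frac{n-k_i}{N_i},\qquad\lambda_{\rm r}=\frac{n-k}{\Nr}.
\]

\begin{lemma}\label{lem:late}
For every source $i$ and every integer $u$,
\[
\liminf_{M\to\infty}\frac1M\sum_{t=0}^{M-1}H(s_{t,i}\mid s_i^{t-1},V_{t+u-1,i})\ge\bigl[k_i-\lambda_i[u-N_i]^+\bigr]^+.
\]
\end{lemma}

\begin{IEEEproof}[Converse part of Theorem~\ref{thm:na}]
Let $B_t=(s_1^{t-T_1},\dots,s_K^{t-T_K})$ be the messages due by time $t$. Since the code is achievable, Lemma~\ref{lem:link} applies with $X_t=z_t$ and $N=\Nr$. Fix an integer $v\ge\Nr$. By Lemma~\ref{lem:common}(c) and the independence of the sources,
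\begin{align*}
H(B_t\mid B_{t-1},z^{t-v})&\ge H(B_t\mid B_{t-1},V_{t-v,1},\dots,V_{t-v,K})\\
&=\sum_{i=1}^KH\bigl(s_{t-T_i,i}\mid s_i^{t-T_i-1},V_{t-v,i}\bigr).
\end{align*}
Average over $t$. Bound the left side by Lemma~\ref{lem:link} with $u=v$, and the $i$th term on the right by Lemma~\ref{lem:late} with $u=T_i+1-v$. The terms on the right are bounded, so shifting their time index does not affect the limit. We obtain
\begin{equation}\label{eq:count}
\sum_{i=1}^K\bigl[k_i-\lambda_i[T_i+1-N_i-v]^+\bigr]^+\le\lambda_{\rm r}(v-\Nr).
\end{equation}
Division by $n$ gives \eqref{eq:main}.
\end{IEEEproof}

\section{Symbol-wise decode and forward and delay spectrum}

In a point-to-point code, message coordinate $j$ has delay $d_j$ if, under every admissible pattern, coordinate $j$ of message $t$ is recovered by time $t+d_j$. The list of these delays is the delay spectrum \cite{Fong,MAC}. We use the codes of \cite[Lemma 3]{MAC} in the following form.

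\begin{lemma}\label{lem:code}
Let $\lambda=(n-k)/N$ be a positive integer. There is a systematic, linear, time-invariant code with $k$ message symbols and $n$ channel symbols per slot in which coordinate $j\in\{0,\dots,k-1\}$ has delay
\[
d_j=N+\lfloor j/\lambda\rfloor,
\]
provided that $|\F|$ and $W$ are at least $1+\max_jd_j$.
\end{lemma}

In symbol-wise decode-and-forward, every link uses such a code. If a coordinate of source $i$ has first-hop delay $d$, the relay takes its value from $s_{t-d,i}$ and uses it as one coordinate of its own message at time $t$. This value is decoded correctly under every admissible pattern, so the code is non-adaptive. The deadline is met if the second-hop delay of that coordinate is at most $T_i-d$. We call $T_i-d$ the \emph{slack} of the coordinate.

\section{Achievable rate region}\label{sec:ach}

\subsection{Matching the Delay Spectra}

Each link spends all of its available redundancy, and the relay gives its fastest coordinates to the symbols with the least slack.

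\begin{IEEEproof}[Direct part of Theorem~\ref{thm:na}]
The region is a polytope defined by rational inequalities, so it suffices to attain its rational points. Fix one.

We first show that \eqref{eq:main} holds for every $v\ge\Nr$. At $v=\max\mathcal V$, which exceeds $\Nr$, the left side equals $\RS$. Hence $\RS<1$. For larger $v$, the left side is constant and the right side increases. Between consecutive elements of $\mathcal V$, each $[T_i+1-N_i-v]^+$ is affine in $v$. There the left side is convex and the right side is affine, so the inequality follows from its two endpoint cases.

Choose $n$ so that all of $k_i=nR_i$, $\lambda_i$ and $\lambda_{\rm r}$ are integers. Then \eqref{eq:count} holds for all $v\ge\Nr$. Let source $i$ use Lemma~\ref{lem:code} with parameters $(n,k_i,N_i)$. Its coordinate $j$ has slack $T_i-N_i-\lfloor j/\lambda_i\rfloor$, which is less than $v$ exactly when $j\ge\lambda_i(T_i+1-N_i-v)$. Therefore the left side of \eqref{eq:count} is the number of coordinates, over all sources, with slack less than $v$.

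List the slacks in order as $\sigma_0\le\dots\le\sigma_{k-1}$. Taking $v=\Nr$ in \eqref{eq:count} shows that $\sigma_0\ge\Nr$. Taking $v=\sigma_\ell+1$ gives $\ell+1\le\lambda_{\rm r}(\sigma_\ell+1-\Nr)$, and hence
\[
\Nr+\lfloor\ell/\lambda_{\rm r}\rfloor\le\sigma_\ell .
\]
Let the relay use Lemma~\ref{lem:code} with parameters $(n,k,\Nr)$, placing the $\ell$th listed coordinate in position $\ell$. The last display says that every deadline is met.

The delay of a coordinate on each hop is at least one, and its two delays sum to at most $T_{\max}$. So every delay is at most $T_{\max}-1$, and the conditions on $|\F|$ and $W$ in Lemma~\ref{lem:code} hold.
\end{IEEEproof}

\subsection{Example}

Let $(N_1,N_2,N_3,T)=(3,2,1,4)$, $n=20$, $k_1=5$ and $k_2=8$. Then $\lambda_1=5$, $\lambda_2=6$ and $\lambda_{\rm r}=7$.

Source 1 delivers five symbols with delay 3. Source 2 delivers six symbols with delay 2 and two with delay 3. The relay has seven coordinates of delay 1, which take the seven symbols of delay 3, and six coordinates of delay 2, which take the others.

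The rates are $(1/4,2/5)$. At $R_1=1/4$, the closed-form inner bound of \cite[Theorem 2]{MAC} allows at most $R_2=7/18$, and the outer bound \eqref{eq:old} allows $5/12$. By \eqref{eq:A}, the value $2/5$ is optimal.

\section{Results}\label{sec:res}

This section uses the notation of Corollary~\ref{cor:two}. Inequality \eqref{eq:A} can be rewritten as
\[
R_2\le1-\frac{N_2}{N_1}\left(1+R_1-D\cdot\frac{1-R_1-R_2}{N_3}\right).
\]
The function $R_2'$ of \cite[Theorem 2]{MAC} results from replacing the last fraction by $1/(T+1-N_2)$, the smallest value permitted by \eqref{eq:old}. The constraint $R_2\le R_2'$ is therefore stricter than \eqref{eq:A} whenever the sumrate is below $C(T-N_2,N_3)$. The numerical search in \cite{MAC} is free to lower the relay's rate. Corollary~\ref{cor:two} gives the limit of any such search in closed form.

\begin{corollary}\label{cor:cons}
In the setting of Corollary~\ref{cor:two}, the following hold for non-adaptive codes.
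\begin{enumerate}
\item The outer bound \eqref{eq:old} equals $\mathcal C_{\rm na}$ if and only if $N_1=N_2$, or $N_2=N_3$, or $T\le N_1+N_2-N_3-1$.
\item If $N_2\le N_3$, the sum capacity is $C(T-N_2,N_3)$. If $N_2\ge N_3$, it is the minimum of $C(T-N_2,N_3)$, of $C(T-N_3,N_1)+C(T-N_3,N_2)$, and of the right side of \eqref{eq:A} at $R_1=C(T-N_3,N_1)$.
\item If $N_2\ge N_3$ and $R_2=C(T-N_3,N_2)$, the largest possible $R_1$ is
\[
C(T-N_3,N_1)\cdot\min\left\{1,\frac{N_2-N_3}{T+1-N_1}\right\}.
\]
\end{enumerate}
\end{corollary}

Part 3 proves that the corner point of \cite[Lemma 8]{MAC} is optimal, as was suggested by the experiments there. Table~\ref{tab} evaluates the region for four parameter sets plotted in \cite{MAC}.

\begin{table}[h]
\centering
\caption{Largest rate of one source when the rate of the other is fixed}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$(N_1,N_2,N_3,T)$&Fixed rate&Outer bound \eqref{eq:old}&Capacity\\\hline
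$(3,2,1,4)$&$R_1=1/4$&$5/12$&$2/5$\\
$(3,2,1,6)$&$R_2=2/3$&$2/15$&$1/8$\\
$(19,14,3,30)$&$R_1=9/28$&$1/2$&$29/61$\\
$(3,1,2,5)$&$R_1=1/4$&$7/20$&$1/4$\\\hline
\end{tabular}
\end{table}

\begin{remark}
Part 1 corrects a statement in the arXiv version of \cite{MAC}. Section VII-C there asserts that \eqref{eq:old} is achievable in the strong relay-destination bottleneck regime, where $N_3\ge N_2$. This fails when $N_3>N_2$ and $N_1>N_2$.

The argument given there applies \cite[Lemma 4]{MAC} outside its range $N_2\ge N_3$. At some delays, the number of relay coordinates left for source 2 is a positive multiple of $N_2-N_3$, and so becomes negative. The last row of Table~\ref{tab} illustrates the obstruction. A symbol of source 1 cannot influence the relay's output for three slots, and it must then survive two erasures in the three slots that remain. Accordingly, \eqref{eq:B} reads $3R_1+R_2\le1$.
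\end{remark}

\section{Extension to Adaptive Relays}\label{sec:ad}

A non-adaptive relay treats every message as if it had been erased on the first hop. As in \cite{Adaptive}, we instead forward a received message without waiting and protect an erased one with a code of lower rate. In \cite{Adaptive}, the relay packet is made long enough to hold the resulting peak load. Here the extra traffic displaces symbols that can afford to wait, so the packet does not have to grow.

\subsection{Coding Scheme}

Assume \eqref{eq:cond} and $W>2T$, and put $\theta=1$ if $W=\infty$. Fix rational rates with $R_i\le C(T-\Nr,N_i)$ and $\RS\le\theta\,C(T,\Nr)$. Choose an integer $\beta$ and $n=\beta(T+1)$ so that each $k_i=nR_i$ is a multiple of $L(L-N_i)\binom L2$. With $\mu_i=k_i/(L-N_i)$, the rate conditions become
\[
\mu_iL\le n,\qquad k\le\theta\beta L .
\]
Let $|\F|\ge T+1$. The scheme has four parts.

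\subsubsection{Source codes}
Source $i$ uses Lemma~\ref{lem:code} with packet length $\mu_iL$, so that $\lambda=\mu_i$. If $x_{t,i}$ arrives, the relay knows $s_{t,i}$ at time $t$, because the code is systematic. In any case, split $s_{t,i}$ into $L-N_i$ consecutive blocks of $\mu_i$ symbols, numbered from zero. The relay knows block $a$ by time $t+N_i+a$.

\subsubsection{Repair codewords}
If $x_{t,i}$ is erased, the relay encodes $s_{t,i}$ into $\mu_i$ codewords of a systematic $(T+1-N_i,L-N_i)$ maximum distance separable (MDS) code. Position $a$ of these codewords is sent at time $t+N_i+a$. The information positions carry the blocks in order, and the last position is sent at time $t+T$. This is the relay code of \cite{Fong}, applied to erased messages only. The number of repair symbols in slot $t$ is
\[
\rho_t=\sum_i\mu_i\cdot\#\{\text{erasures on link $i$ in }[t-T,\,t-N_i]\}.
\]

\subsubsection{Main codewords}
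In each slot $\tau$, the relay starts $\beta$ codewords of a systematic $(T+1,L)$ MDS code, and sends their position $j$ at time $\tau+j$. Each packet thus has $\beta$ places for each $j\in\{0,\dots,T\}$. For $j<L$, we call these places \emph{lane} $j$. A symbol sent in lane $j$ can be decoded $T-j$ slots later, so it can afford to wait $j$ slots at the relay.

Each lane has a first-in first-out queue. When $x_{t,i}$ arrives, the relay divides $s_{t,i}$ equally among the $L$ queues.

\subsubsection{Displacement}
In slot $t$, lane $j$ gives up
\[
\pi_{j,t}=j\rho_t\Big/\binom L2
\]
of its places. These numbers are integers with sum $\rho_t$, and the vacated places carry the repair symbols. The information symbols of the main codewords at these places are defined to be zero and are not sent. The other $\beta-\pi_{j,t}$ places are filled from queue $j$, after the arrivals of slot $t$. If the queue runs out, they are filled with zeros.

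\begin{lemma}\label{lem:queue}
For all admissible patterns, $\pi_{j,t}\le\beta$. A symbol that joins queue $j$ in slot $t$ is sent no later than slot $t+j$.
\end{lemma}

Theorem~\ref{thm:ad} follows from this lemma once the destination is told what each place contains. A header of negligible relative length suffices, as shown in the Appendix.

\subsection{Comparison and the Role of the Window}

For one source, the rates of \cite[Theorem 1]{Adaptive} approach
\[
\min\left\{C(T-\Nr,N_1),\ \frac{L}{T+1+\sum_{j=1}^{N_1}j/(L-j)}\right\}.
\]
Under \eqref{eq:cond} and for $W=\infty$, Theorem~\ref{thm:ad} removes the sum from the denominator and shows that the result is optimal. For $(N_1,\Nr,T)=(1,2,6)$, the non-adaptive capacity is $2/3$, the rate above is $20/29$, and the capacity is $5/7$. For two sources with $(N_1,N_2,N_3)=(3,2,1)$ and $T\ge9$, the sum capacity is $T/(T+1)$, whereas non-adaptive codes cannot exceed $(T-2)/(T-1)$.

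For finite $W$, some loss is unavoidable. The proof of the next statement follows the idea of \cite{Adaptive} of choosing the erasures on the two hops jointly.

\begin{proposition}\label{prop:win}
Let $T_i=T$ for all $i$, let $T+1\le W<\infty$, and put $Q=\Nr\lceil W/T\rceil+1$. Every achievable code satisfies
\[
\RS\le1-\frac{\Nr}{T+1-1/Q}<C(T,\Nr).
\]
\end{proposition}

Suppose that \eqref{eq:cond} holds and $\sum_iC(T-\Nr,N_i)\ge C(T,\Nr)$. Then the sum capacity is $C(T,\Nr)-\Theta(1/W)$ as $W\to\infty$, with the other parameters fixed.

In particular, the models $W=\infty$ and $W=T+1$ are not equivalent for adaptive relays. The passage from the first to the second in \cite[Remark 1]{Adaptive} and \cite[Remark 1]{Subset} is therefore not valid for every code. Any adaptive upper bound that cuts into \eqref{eq:cut} under \eqref{eq:cond} must be read as a statement about sliding windows.

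\section{Comments and Limitations}

Theorem~\ref{thm:na} assumes Definition~\ref{def:na} and zero-error decoding. It does not assume that the code is linear, systematic or time-invariant, or that the relay forwards decoded symbols. The required field is small. Attaining a given rate tuple exactly may, however, require long packets.

Theorem~\ref{thm:ad} has a narrower scope. It is exact only for $W=\infty$, the erasure model defined in \cite{MAC}, and it needs a common deadline satisfying \eqref{eq:cond}. Its relay keeps queues whose contents may depend on erasures in the distant past. We do not determine the adaptive capacity for shorter deadlines or for finite $W$, and we claim no improvement over the adaptive rates of \cite{Adaptive,Subset} at $W=T+1$.

\section{Conclusion}

We have determined the non-adaptive capacity region of the multi-access relayed network for any number of sources and arbitrary deadlines. Symbol-wise decode-and-forward attains all of it, and the outer bound of \cite{MAC} lacks at most one inequality. With an adaptive relay, a total erasure budget and a sufficiently long deadline, the region is given by one point-to-point constraint per link. The adaptive capacity under a sliding window of length $T+1$ remains open.

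\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:link}]
If $u\le N$, then (iii) with $E=\{\tau:t-u<\tau\le t\}$ shows that every term is zero. Assume $u>N$, and define
\[
a_t=H(B_t\mid B_{t-1},X^{t-u}),\qquad b_t=H(X_{t-u}\mid B_{t-1},X^{t-u-1}),\qquad h=H(X^{M-1}).
\]
All sums below are over $0\le t<M$. By (ii) and the chain rule,
\[
a_t+b_t=H(B_t,X^{t-u})-H(B_{t-1},X^{t-u-1}).
\]
Since $B_{M-1}$ is a function of $X^{M-1}$, summation gives
\begin{equation}\label{eq:tel}
\sum_ta_t+\sum_tb_t\le h .
\end{equation}

For $\phi\in\{0,\dots,u-1\}$, let $P=\{t\in\mathbb Z:(t-\phi)\bmod u<N\}$. Any $u$ consecutive integers include exactly $N$ elements of $P$. Define
\[
G_t=\bigl(X^{t-u},\ (X_\tau:t-u<\tau\le t,\ \tau\notin P)\bigr).
\]
This collection omits at most $N$ of $X_0,\dots,X_t$, so it determines $B_t$ by (iii).

The collection $G_t$ is obtained from $G_{t-1}$ by adding one packet. If $t\notin P$, the new packet is $X_t$, and $H(G_t\mid G_{t-1})\le n$. If $t\in P$, the new packet is $X_{t-u}$. In this case $H(G_t\mid G_{t-1})\le b_t$, because $G_{t-1}$ determines both $X^{t-u-1}$ and $B_{t-1}$. Consequently,
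\[
h-Nn\le H(G_{M-1})\le\sum_{t\notin P}n+\sum_{t\in P}b_t .
\]
Each $t$ lies in $P$ for exactly $N$ values of $\phi$. Summing over $\phi$ and using \eqref{eq:tel}, we get
\[
u(h-Nn)\le(u-N)Mn+N\Bigl(h-\sum_ta_t\Bigr).
\]
Equivalently,
\[
N\sum_ta_t\le(u-N)(Mn-h)+uNn .
\]
Finally, $h\ge H(B_{M-1})\ge kM-O(1)$. Divide by $NM$ and let $M\to\infty$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:common}]
Form a graph whose vertices are the possible values of $s_i^t$. Join two values if the packet sequences $x_{0,i},\dots,x_{t,i}$ that they produce differ in at most $N_i$ slots. Let $V_{t,i}$ be the connected component containing $s_i^t$.

(a) Deleting the last message maps adjacent vertices to equal or adjacent vertices of the graph for time $t-1$. It therefore maps each component into a single component.

(b) Two distinct vertices whose packets agree outside $E$ are adjacent, so they lie in the same component.

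(c) By non-adaptivity, there is a function $\zeta$ such that $z^t=\zeta(s_1^t,\dots,s_K^t)$ under all admissible patterns. Replace $s_i^t$ by an adjacent vertex, keeping the other sources fixed. Consider the pattern that erases on link $i$ exactly the slots where the two packet sequences differ, and erases nothing else. This pattern is admissible, and it gives the relay the same observations up to time $t$ in both cases. So $\zeta$ is unchanged. Following paths in the graphs, one source at a time, shows that $\zeta$ depends only on the $K$ components.

(d) Take two values of $s_i^t$ in the same component, and fix the messages of the other sources. By (c), they give the same $z^t$. The destination recovers $s_i^{t-T_i}$ from $z^t$, so the two values agree up to time $t-T_i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:late}]
We omit the index $i$ from the random variables. By parts (a), (b) and (d) of Lemma~\ref{lem:common}, Lemma~\ref{lem:link} applies to $X_t=x_t$ and $B_t=V_t$ with parameters $(n,k_i,N_i)$. Put
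\[
c_t=H(V_t\mid V_{t-1},s^{t-u}),\qquad e_t=H(s_{t-u}\mid s^{t-u-1},V_{t-1}).
\]
Since $x^{t-u}$ is a function of $s^{t-u}$, we have $c_t\le H(V_t\mid V_{t-1},x^{t-u})$. Hence
\[
\limsup_{M\to\infty}\frac1M\sum_{t=0}^{M-1}c_t\le\lambda_i[u-N_i]^+ .
\]
The chain rule gives
\[
\sum_{t=0}^{M-1}(c_t+e_t)=H(V_{M-1},s^{M-1-u})-H(s^{-u-1})\ge k_iM-O(1).
\]
So the lower limit of the averages of $e_t$ is at least $k_i-\lambda_i[u-N_i]^+$. It is also nonnegative. The $t$th term in the lemma is $e_{t+u}$, and $0\le e_t\le k_i$, so the shift of index does not change this limit.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:code}]
Group the coordinates by their residue modulo $\lambda$. Consider a group with coordinates $c+a\lambda$, $0\le a<m$. Encode it by diagonal interleaving of a systematic $(m+N,m)$ Reed--Solomon code. That is, one codeword starts in each slot $\tau$, and its position $b$ is sent at time $\tau+b$. For $b<m$, this position carries coordinate $c+(m-1-b)\lambda$ of message $\tau+b$. Messages at negative times are zero.

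The codeword spans $m+N\le W$ slots, so it suffers at most $N$ erasures and is recovered at time $\tau+m+N-1$. Coordinate $c+a\lambda$ therefore has delay $N+a$. An empty group sends $N$ zeros. The total packet length is $k+\lambda N=n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:two}]
At $v=N_3$, the right side of \eqref{eq:main} is zero, and we obtain the two individual bounds in \eqref{eq:old}. At $v=T+1-N_2$, we obtain the sumrate bound, which can be written as $1-\RS\ge N_3/(T+1-N_2)$. At $v=T+1-N_1$, we obtain
\[
R_1+\Bigl[1-\frac{N_1}{N_2}(1-R_2)\Bigr]^+\le\frac D{N_3}(1-\RS).
\]
Replacing the positive part by zero gives \eqref{eq:B}. Replacing it by its argument, and using $1-R_2=(1-\RS)+R_1$, gives \eqref{eq:A}. So the region is described by \eqref{eq:old} together with both inequalities. It remains to show that one of them is redundant in each case.

If $N_2\ge N_3$, then \eqref{eq:old} implies \eqref{eq:B}, because
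\[
\frac{N_3R_1}{D}\le\frac{N_3}{T+1-N_3}\le\frac{N_3}{T+1-N_2}\le1-\RS .
\]
Next put $c=N_1N_3+N_2D$, and note that
\[
c-N_2(T+1-N_2)=(N_1-N_2)(N_3-N_2).
\]
If $N_2\le N_3$, this is nonnegative. The fraction in \eqref{eq:A} is then at most $N_2N_3/c\le N_3/(T+1-N_2)$, so \eqref{eq:old} implies \eqref{eq:A}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:cons}]
Write $L=T+1-N_3$, so that $C(T-N_3,N_1)=D/L$.

\emph{Part 3.} At $R_2=1-N_2/L$, inequality \eqref{eq:A} and the sumrate bound become, respectively,
\begin{equation}\label{eq:corner}
R_1\le\frac{N_2-N_3}{L}\cdot\frac{D}{D+N_3},\qquad R_1\le\frac{N_2-N_3}{L}\cdot\frac{L-N_2}{L-N_2+N_3}.
\end{equation}
Since $L-N_2\ge D$, the first implies the second. Combining it with $R_1\le D/L$ gives the claim.

\emph{Part 1.} If $N_2=N_3$, the preceding proof shows that both extra inequalities are redundant. If $N_1=N_2$, then \eqref{eq:A} is the sumrate bound. In that case \eqref{eq:B} follows from the sumrate bound and $R_1\le\RS\le D/(T+1-N_2)$.

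Suppose that $N_1>N_2>N_3$. The first bound in \eqref{eq:corner} is now strictly smaller than the second. So \eqref{eq:old} can be tight only if the first bound is at least $D/L$, that is, only if $T\le N_1+N_2-N_3-1$. Conversely, under this condition the point $(D/L,1-N_2/L)$ lies in $\mathcal C_{\rm na}$ by Part 3. It dominates every point of \eqref{eq:old}, so \eqref{eq:old} is tight.

Finally, suppose that $N_1>N_2$ and $N_3>N_2$. Then $T\le N_1+N_2-N_3-1$ is impossible, because $T\ge N_1+N_3$. Consider the point with $\RS=C(T-N_2,N_3)$ and
\[
R_1=\min\left\{\frac DL,\ \frac{L-N_2}{T+1-N_2}\right\}.
\]
It satisfies \eqref{eq:old}, since $C(T-N_2,N_3)\le C(T-N_3,N_2)$. At this sumrate, \eqref{eq:B} requires $R_1\le D/(T+1-N_2)$, which is strictly less than both terms of the minimum. So \eqref{eq:old} is not tight.

\emph{Part 2.} If $N_2\le N_3$, the pair $(0,C(T-N_2,N_3))$ is achievable by the case $K=1$ of Theorem~\ref{thm:na}. If $N_2\ge N_3$, the pair $(D/L,0)$ is achievable for the same reason. In the latter case, the three upper bounds on $\RS$ are $R_1+C(T-N_3,N_2)$, $C(T-N_2,N_3)$ and the right side of \eqref{eq:A}. All are nondecreasing in $R_1$, so the maximum is attained at $R_1=D/L$.
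\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:queue}]
Since $L\ge3N$,
\[
\rho_t\le\sum_iN_i\mu_i\le\frac{kN}{L-N}\le\frac k2\le\frac{\beta L}2 .
\]
Hence $\pi_{j,t}\le2\rho_t/L\le\beta$.

Let $I$ be an interval of $\ell$ slots. Put $w=\lceil\ell/W\rceil$, with $w=1$ if $W=\infty$. Each translate of $I$ contains at most $wN_i$ erasures of link $i$, and $\rho_t$ counts erasures at $T+1-N_i$ different lags. Therefore
\[
\sum_{t\in I}\rho_t\le w\sum_i\mu_iN_i(T+1-N_i)\le wkN\Bigl(1+\frac{\Nr}{L-N}\Bigr)\le wk\,\frac{L-1}2\le w\beta\binom L2 .
\]
The third inequality is the second condition in \eqref{eq:cond}. It follows that lane $j$ gives up at most $wj\beta$ places during $I$.

We finish with a busy-period argument of the kind used in network calculus \cite{Cruz}. Suppose that a symbol joins queue $j$ in slot $t$ and is still waiting at the end of slot $t+j$. Let $t_0\le t$ be the last slot that began with this queue empty, and put $m=t-t_0+1$ and $I=[t_0,t+j]$.

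Throughout $I$, every available place of lane $j$ carries a symbol that arrived during $[t_0,t]$. At most $mk/L\le m\theta\beta$ symbols arrived in that period, and at least one of them is not sent during $I$. Thus
\[
(m+j)\beta-wj\beta<m\theta\beta,\qquad\text{that is,}\qquad m(1-\theta)<(w-1)j .
\]
This is impossible if $w=1$. If $w>1$, then $W$ is finite and $m>(w-1)W-j\ge(w-1)(W-T)$. So $m(1-\theta)>(w-1)T\ge(w-1)j$, which is again a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ad}]
If $T\ge3N+2\Nr-1$, then $L\ge3N+\Nr$ and
\[
(L-N)(L-2N-1)\ge(2N+\Nr)(N+\Nr-1)\ge2N\Nr .
\]
So \eqref{eq:cond} holds in this range.

\emph{Converse.} The bounds \eqref{eq:cut} are the standard point-to-point bounds \cite{Badr,Fong}. They also follow from Lemma~\ref{lem:link}.

With no first-hop erasures, take $X_t=z_t$, $B_t=(s_1^{t-T},\dots,s_K^{t-T})$ and $u=T+1$. Each term with $t\ge T$ equals $k$. So $\Nr k\le L(n-k)$, which is the sumrate bound.

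For source $i$, fix the other messages and let the other source links have no erasures. The last $\Nr$ relay packets before a deadline may be erased, so the relay's observations must determine $s_{t,i}$ by time $t+L-1$. Take $X_t=x_{t,i}$, $B_t=s_i^{t-L+1}$ and $u=L$. This gives $N_ik_i\le(L-N_i)(n-k_i)$, which is the individual bound.

\emph{Achievability.} Use the scheme of Section~\ref{sec:ad}. Define the \emph{layout} of a slot as the list of the roles of its $n$ places. For a queued symbol, the role includes its source, coordinate and age. For a repair symbol, it includes its source, codeword index and age.

The layout depends only on the first-hop erasures. All ages are at most $T$ by Lemma~\ref{lem:queue}, so there are finitely many layouts. Attach to packet $t$ a header containing the layouts of slots $t-\Nr,\dots,t$. At least one of any $\Nr+1$ consecutive packets arrives. Hence, at time $t$, the destination knows the layout of every received packet and of every slot up to $t-\Nr$.

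Every main or repair codeword spans at most $T+1$ slots, and its last $\Nr$ positions are its parities. When the codeword ends, the destination therefore knows the role of each information position. It also knows all but at most $\Nr$ symbols of the codeword, since a displaced symbol is zero. So it can decode the codeword.

If $x_{t,i}$ was erased, the repair codewords of $s_{t,i}$ end at time $t+T$. Otherwise, each symbol of $s_{t,i}$ is sent in some lane $j$ at a time $\tau\le t+j$, by Lemma~\ref{lem:queue}. Its codeword ends at time $\tau-j+T\le t+T$. Thus all deadlines are met.

Finally, let $h$ be the header length. Run $m$ copies of the scheme in parallel. They have the same layouts and can share one header, so the rates are $mk_i/(mn+h)$. These tend to $R_i$ as $m\to\infty$. Rational points are dense in the claimed region, which completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:win}]
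Define $p_m=m$ for $0\le m<\Nr$, and
\[
p_{m+\Nr}=p_m+T+1-\mathbf 1\{Q\mid m\}\qquad(m\ge0).
\]
We check that this sequence is strictly increasing. The gaps $g_m=p_{m+1}-p_m$ are positive for $m<\Nr$, and they satisfy
\[
g_{m+\Nr}=g_m+\mathbf 1\{Q\mid m\}-\mathbf 1\{Q\mid m+1\}.
\]
A decrement at $m=rQ-1$ is preceded by an increment at $m=(r-1)Q$. These two indices are congruent modulo $\Nr$, because $\Nr$ divides $Q-1$. So $g_m\ge g_{m\bmod\Nr}\ge1$. Summing the recursion shows that $p_m/m\to(T+1-1/Q)/\Nr$.

On every source link, erase the slots $p_0,p_Q,p_{2Q},\dots$. Consecutive ones are at least $\lceil W/T\rceil T\ge W$ apart, so this pattern is admissible. We claim that, for this fixed pattern, the packets $z_\tau$ with $\tau\notin\{p_m\}$ determine all messages with delay $T$.

Suppose that the messages before time $t$ are known. They determine $z^{t-1}$. If $[t,t+T]$ contains at most $\Nr$ of the $p_m$, the decoder recovers the messages of time $t$. Otherwise, the recursion shows that it contains exactly $\Nr+1$ of them, and that $t=p_m$ with $Q\mid m$. In that case all source packets of slot $t$ were erased, so the earlier messages also determine $z_t$. Only $\Nr$ packets are then missing, and the decoder again succeeds. The claim follows by induction.

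Counting messages, we conclude that $\RS$ is at most the density of the slots outside $\{p_m\}$. This density is $1-\Nr/(T+1-1/Q)$.
\end{IEEEproof}

\begin{thebibliography}{13}
\bibitem{MS} E.~Martinian and C.-E.~W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, 2004.
\bibitem{Badr} A.~Badr, P.~Patil, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Layered constructions for low-delay streaming codes,'' arXiv:1308.3827.
\bibitem{Fong} S.~L. Fong, A.~Khisti, B.~Li, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Optimal streaming erasure codes over the three-node relay network,'' arXiv:1806.09768.
\bibitem{MAC} G.~K. Facenda, E.~Domanovitz, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Streaming erasure codes over multi-access relayed networks,'' arXiv:2101.11117.
\bibitem{Multilink} G.~K. Facenda, E.~Domanovitz, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Error-correcting codes for low latency streaming over multiple link relay networks,'' arXiv:2201.06609.
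\bibitem{GK} P.~G\'acs and J.~K\"orner, ``Common information is far less than mutual information,'' \emph{Probl. Control Inf. Theory}, vol.~2, no.~2, 1973.
\bibitem{Adaptive} G.~K. Facenda, M.~N. Krishnan, E.~Domanovitz, S.~L. Fong, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Adaptive relaying for streaming erasure codes in a three node relay network,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~7, 2023. Numbering follows arXiv:2203.05102.
\bibitem{StateDep} G.~K. Facenda et al., ``On state-dependent streaming erasure codes over the three-node relay network,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2022.
\bibitem{Subset} M.~A. Kaleem, G.~K. Facenda, and A.~Khisti, ``Subset adaptive relaying for streaming erasure codes,'' arXiv:2401.15056.
\bibitem{Multihop} E.~Domanovitz, A.~Khisti, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Streaming erasure codes over multi-hop relay network,'' arXiv:2006.05951.
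\bibitem{Singhvi} S.~Singhvi, Gayathri R., and P.~V. Kumar, ``Rate-optimal streaming codes over the three-node decode-and-forward relay network,'' arXiv:2207.04025.
\bibitem{Wang} K.~Wang, W.~Ma, Z.~Li, and Y.~Zhang, ``Rate-optimal streaming codes under an extended delay profile for three-node relay networks with burst erasures,'' arXiv:2611.18137.
\bibitem{Cruz} R.~L. Cruz, ``A calculus for network delay, Part I: Network elements in isolation,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~1, 1991.
\end{thebibliography}

\end{document}
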